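\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\corr}{\mathbb{C}\mathrm{orr}}
\newcommand{\cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\bx}{\boldsymbol{x}}

\title{Deriving the Posterior Kernel Correlation of the \\ Hierarchical Dirichlet Process from One Predictive Step}
\author{Claude}
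\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The hierarchical Dirichlet process links groups of observations through a common random base measure, and this link weakens as data accumulate. Catalano, Lavenant and Mascari showed that, after $n_1$ and $n_2$ non-degenerate observations, the kernel correlation between two groups is $\mathcal{O}((n_1n_2)^{-1/2})$. We give a simpler proof of their theorem. We draw one more observation in each group and use the fact that the updated posterior mean is linear in it. This gives three linear equations, whose solution is a formula for the correlation from which the rate can be read off. The proof uses no latent tables, no second moments of the Dirichlet process, and no passage from sets to kernels. It applies to every bounded measurable kernel and gives an explicit bound, which remains effective when only one of the two samples grows.

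\medskip

\noindent \emph{Keywords}. Bayesian Nonparametrics, Hierarchical Dirichlet Process, Kernel Correlation, Partial Exchangeability, Predictive Distribution.
\end{abstract}

\section{Introduction} \label{sec:intro}

Hierarchical priors allow related groups of data to inform one another. Their standard nonparametric instance is the hierarchical Dirichlet process (hDP) of \citet{teh2006}. For two groups, the model reads
\begin{equation} \label{eq:model}
    X_{i,j} \mid \tilde P_0, \tilde P_1, \tilde P_2 \stackrel{\text{ind.}}{\sim} \tilde P_i, \qquad
    \tilde P_1, \tilde P_2 \mid \tilde P_0 \stackrel{\text{i.i.d.}}{\sim} \DP(c \tilde P_0), \qquad
    \tilde P_0 \sim \DP(c_0 P_0),
\end{equation}
for $i = 1,2$ and $j \in \NN$. Here $c, c_0 > 0$, $P_0$ is an atomless probability, and $\DP(\alpha)$ is the Dirichlet process whose parameter is the finite measure $\alpha$ \citep{ferguson1973}.

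A priori, the correlation between $\tilde P_1(A)$ and $\tilde P_2(A)$ is the same for every set $A$ with $0 < P_0(A) < 1$ \citep{camerlenghi2019}. A posteriori it depends on $A$, which led \citet{clm2025} to introduce the \emph{kernel correlation}. Their main asymptotic result, Theorem~18, concerns model \eqref{eq:model} after $n_i$ observations in group $i$: if the data are non-degenerate, the posterior kernel correlation is $\mathcal{O}((n_1n_2)^{-1/2})$ as $\max(n_1,n_2) \to +\infty$.

The purpose of this work is to prove that theorem using only conditional means. The mechanism is already visible in a parametric example.

\begin{example} \label{ex:beta}
    Let $\theta \sim \mathrm{Beta}(a,b)$ and $Y \mid \theta \sim \mathrm{Bernoulli}(\theta)$. Then $\E[Y \mid \theta] = \theta$ and $\E[\theta \mid Y] = (a+Y)/(a+b+1)$. Computing the same covariance with each of these two identities gives
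    \[
        \var(\theta) = \cov(\theta, Y) = \frac{\var(Y)}{a+b+1}.
    \]
    The variance of the parameter is thus determined by its response to one observation.
\end{example}

This link between linear posterior means and variances is classical; see \citet{ericson1969}, and \citet{jewell1974} and \citet{diaconis1979} for the role of linearity in credibility theory and in exponential families. We apply it to the posterior of the hDP, where a single linear identity gives the covariance and both variances together.

The proof in \citet{clm2025}, which is the only earlier one we know of, has four stages. It augments the model with the tables of the restaurant franchise and invokes the posterior characterization of \citet{camerlenghi2019}. It takes the kernel variance of a Dirichlet process from the variance of its Beta marginals, through a monotone class argument (their Proposition~11 and Corollary~12). An auxiliary lemma then expands the conditional variance into three double integrals. Finally, the variances and the covariance are decomposed and bounded separately. Our three linear equations replace the first three stages and the two decompositions.

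We owe several ingredients to that paper. These are the conditioning on $\tilde P_0$, the expression for the covariance, and the two closing estimates, which bound the variance of $\tilde P_0$ by a constant and retain only the mass placed by the data. Replacing a random probability by a draw from it inside a covariance is the idea of their Theorem~7, which they use for estimation. They also remark that the law of the tables does not enter their bound. We prove all that we use of these facts. In a different direction, \citet{catalano2025} remove the tables from posterior computation by placing a gamma prior on $c$; we leave the model unchanged.

\subsection*{Overview and Organization of the Main Results}

Section~\ref{sec:prelim} recalls the kernel correlation and Ferguson's conjugacy theorem, which is our only input on the Dirichlet process. Section~\ref{sec:hdp} states the posterior covariance and variances (Proposition~\ref{prop:moments}) and the convergence rate (Theorem~\ref{thm:rate}). Section~\ref{sec:discussion} comments on when the rate is attained. The two proofs are given in full in the Supplementary Material at the end.

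\section{Preliminaries on Kernel Correlation and the Dirichlet Process} \label{sec:prelim}

In this section, we fix the notation and record the two rules used in the proofs.

Let $\XX$ be a Polish space. A kernel is a measurable, symmetric, positive semi-definite function $k : \XX \times \XX \to \RR$ with $|k| \leq K$ for some $K > 0$. For bounded signed measures $\xi$ and $\eta$, let
\[
    \langle \xi, \eta \rangle_k := \iint k(x,y) \diff \xi(x) \diff \eta(y).
\]
This is the inner product of their mean embeddings in the reproducing kernel Hilbert space of $k$ \citep{berlinet2004}, so $\langle \xi, \xi \rangle_k \geq 0$. In particular, $d_k^2(x,y) := k(x,x) - 2k(x,y) + k(y,y) \geq 0$.

\begin{definition}[\citealp{clm2025}]
    The \emph{kernel covariance} of two random probabilities is
    \[
        \cov_k(\tilde P, \tilde Q) := \E \bigl\langle \tilde P - \E[\tilde P], \tilde Q - \E[\tilde Q] \bigr\rangle_k = \E \bigl\langle \tilde P, \tilde Q \bigr\rangle_k - \bigl\langle \E[\tilde P], \E[\tilde Q] \bigr\rangle_k,
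    \]
    and the \emph{kernel variance} is $\var_k(\tilde P) := \cov_k(\tilde P, \tilde P)$. When both variances are positive, the \emph{kernel correlation} is $\corr_k(\tilde P, \tilde Q) := \cov_k(\tilde P, \tilde Q) / (\var_k(\tilde P) \var_k(\tilde Q))^{1/2}$.
\end{definition}

By definition, $\cov_k$ is symmetric and bilinear, it vanishes when one argument is deterministic, and $0 \leq \var_k(\tilde P) \leq K$. Our first rule is the tower property:
\begin{equation} \label{eq:tower}
    \cov_k(\tilde P, \tilde Q) = \cov_k\bigl(\E[\tilde P \mid Z], \tilde Q\bigr) \qquad \text{whenever $\tilde Q$ is a function of $Z$.}
\end{equation}
It holds because, given $Z$, the quantity $\langle \tilde P, \tilde Q \rangle_k$ is the integral against $\tilde P$ of the fixed bounded function $\int k(\cdot,y) \diff \tilde Q(y)$.

The second rule comes from \citet[Section~3]{ferguson1973}. Let $\alpha$ be a finite non-zero measure, possibly with atoms, and let $\tilde P \sim \DP(\alpha)$. Then $\E[\tilde P] = \alpha / \alpha(\XX)$, and given a sample $Y_1, \dots, Y_n$ from $\tilde P$, the law of $\tilde P$ is $\DP(\alpha + \sum_{j} \delta_{Y_j})$. For a single draw $Y$, this gives the first step of the urn of \citet{blackwell1973},
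\begin{equation} \label{eq:urn}
    \bigl(\alpha(\XX) + 1\bigr) \, \E[\tilde P \mid Y] = \alpha + \delta_Y.
\end{equation}

\section{Hierarchical Dirichlet Process} \label{sec:hdp}

In this section, we fix data $\bx = \bigl((x_{1,j})_{j=1}^{n_1}, (x_{2,j})_{j=1}^{n_2}\bigr)$ and study the kernel correlation a posteriori.

Given $\tilde P_0$, the two groups in \eqref{eq:model} are independent Dirichlet process models. By Ferguson's conjugacy, the posterior therefore has the form
\begin{equation} \label{eq:post}
    \tilde P_i \mid \tilde P_0 \stackrel{\text{ind.}}{\sim} \DP\Bigl(c \tilde P_0 + \sum_{j=1}^{n_i} \delta_{x_{i,j}}\Bigr), \qquad \tilde P_0 \sim \pi_{\bx},
\end{equation}
as is usual for mixtures of Dirichlet processes \citep{antoniak1974}. A statement about fixed data requires a choice of version for $\pi_{\bx}$, the posterior of $\tilde P_0$. We adopt the one in equation (SM9) of \citet{clm2025}, which is a mixture of the laws $\DP(c_0 P_0 + \sum_h \ell_h \delta_{x_h^*})$ over integers $\ell_h \geq 1$, where the $x_h^*$ are the distinct observed values. This choice serves only to check that the correlation is defined: the formulas and bounds below hold for an arbitrary law $\pi_{\bx}$.

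From now on, all expectations, covariances and correlations are taken under \eqref{eq:post}. We write $\bar P_i := \E[\tilde P_i]$ for the predictive distribution of group $i$, and set
\[
    m_i := c + n_i, \qquad v := c^2 \, \var_k(\tilde P_0), \qquad s_i := \frac{1}{2} \iint d_k^2(x,y) \diff \bar P_i(x) \diff \bar P_i(y).
\]

\begin{proposition} \label{prop:moments}
    For any kernel $k$, any data $\bx$ and $i = 1,2$,
    \[
        \cov_k(\tilde P_1, \tilde P_2) = \frac{v}{m_1 m_2}, \qquad \var_k(\tilde P_i) = \frac{v + m_i s_i}{m_i (m_i + 1)}.
    \]
\end{proposition}

The covariance is thus at most of order $(n_1n_2)^{-1}$, while each variance is of order $n_i^{-1}$ as long as $s_i$ stays away from zero. The following condition on the data ensures that it does.

\begin{definition}[\citealp{clm2025}]
    A sequence $(x_j)_{j \in \NN}$ is \emph{non-degenerate} for the kernel $k$ when $\liminf_{n \to +\infty} n^{-2} \sum_{j,h=1}^{n} d_k^2(x_j, x_h) > 0$.
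\end{definition}

The last assertion of the next result is Theorem~18 of \citet{clm2025}.

\begin{theorem} \label{thm:rate}
    Consider the posterior \eqref{eq:post} of model \eqref{eq:model}, with $n_1, n_2 \geq 1$, and any kernel $k$. Whenever the kernel correlation is defined,
    \begin{equation} \label{eq:bound}
        0 \leq \corr_k(\tilde P_1, \tilde P_2) \leq \frac{2}{\sqrt{1 + S_1}\sqrt{1 + S_2}}, \qquad
        S_i := \frac{1}{2 c^2 K m_i} \sum_{j,h=1}^{n_i} d_k^2(x_{i,j}, x_{i,h}).
    \end{equation}
    If $(x_{1,j})_{j \in \NN}$ and $(x_{2,j})_{j \in \NN}$ are non-degenerate for $k$, then the correlation is defined once $\max(n_1,n_2)$ is large enough, and
    \[
        \corr_k(\tilde P_1, \tilde P_2) = \mathcal{O}\left( \frac{1}{\sqrt{n_1 n_2}} \right) \qquad \text{as } \max(n_1,n_2) \to +\infty.
    \]
\end{theorem}

\begin{remark}
    The bound displayed in the earlier proof divides by the square root of each double sum in \eqref{eq:bound}. It is therefore infinite when, for instance, $n_1 = 1$ and $n_2 \to +\infty$. The bound \eqref{eq:bound} covers this regime with no separate argument.
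\end{remark}

\section{Discussion} \label{sec:discussion}

We have obtained the parametric decay of the posterior correlation from the linearity of the predictive rule. The top level of the hierarchy enters the bound only through $\var_k(\tilde P_0) \leq K$, so \eqref{eq:bound} does not involve $c_0$ or $P_0$ and remains valid under any other prior for $\tilde P_0$.

The exact formulas also show when the rate is attained. If both sample sizes diverge along non-degenerate sequences, then $s_1$ and $s_2$ are eventually bounded away from $0$ and $+\infty$, and Proposition~\ref{prop:moments} gives
\[
    \corr_k(\tilde P_1, \tilde P_2) = \bigl(1 + o(1)\bigr) \frac{c^2 \, \var_k(\tilde P_0)}{\sqrt{s_1 s_2} \, \sqrt{n_1 n_2}}.
\]
In this regime the order $(n_1n_2)^{-1/2}$ is exact if and only if the posterior kernel variance of the base measure stays bounded away from zero.

\section*{Supplementary Material: Proofs of the Statements}

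\subsection*{Proof of Proposition~\ref{prop:moments}}

Write $C_{ab} := \cov_k(\tilde P_a, \tilde P_b)$ for $a, b \in \{0,1,2\}$. Given $(\tilde P_0, \tilde P_1, \tilde P_2)$, draw $Y_1 \sim \tilde P_1$ and $Y_2 \sim \tilde P_2$ independently. Since $\E[\delta_{Y_i} \mid \tilde P_0, \tilde P_1, \tilde P_2, Y_{3-i}] = \tilde P_i$, rule \eqref{eq:tower} lets us replace $\delta_{Y_i}$ by $\tilde P_i$ in its covariance with any of $\tilde P_0, \tilde P_1, \tilde P_2, \delta_{Y_{3-i}}$. Since $Y_i$ has law $\bar P_i$, the covariance of $\delta_{Y_i}$ with itself is $\E[k(Y_i,Y_i)] - \langle \bar P_i, \bar P_i \rangle_k = s_i$.

Given $\tilde P_0$, the pairs $(\tilde P_1, Y_1)$ and $(\tilde P_2, Y_2)$ are independent, so \eqref{eq:urn} and \eqref{eq:post} give
\[
    (m_i + 1) \, \E[\tilde P_i \mid \tilde P_0, Y_1, Y_2] = c \tilde P_0 + \delta_{Y_i} + \sum_{j=1}^{n_i} \delta_{x_{i,j}},
\]
where the last sum is deterministic. Take the kernel covariance of both sides with each of the conditioning variables. By \eqref{eq:tower} and the replacements above, we obtain
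\begin{align*}
    (m_i + 1) \, C_{0i} &= c \, C_{00} + C_{0i} && \text{(covariance with $\tilde P_0$)}, \\
    (m_1 + 1) \, C_{12} &= c \, C_{02} + C_{12} && \text{(covariance with $\delta_{Y_2}$, for $i = 1$)}, \\
    (m_i + 1) \, C_{ii} &= c \, C_{0i} + s_i && \text{(covariance with $\delta_{Y_i}$)}.
\end{align*}
The first equation says that $c \, C_{0i} = v / m_i$. The second then gives $C_{12} = v/(m_1m_2)$, and the third gives $C_{ii} = (v/m_i + s_i)/(m_i + 1)$. \qed

\subsection*{Proof of Theorem~\ref{thm:rate}}

By \eqref{eq:post}, $m_i \bar P_i = c \, \E[\tilde P_0] + \sum_{j} \delta_{x_{i,j}} \geq \sum_{j} \delta_{x_{i,j}}$. As $d_k^2 \geq 0$ and $v \leq c^2 K$, it follows that $m_i s_i \geq c^2 K S_i \geq v S_i$. By Proposition~\ref{prop:moments} and $m_i \geq 1$, the correlation, when defined, is non-negative and satisfies
\[
    \corr_k(\tilde P_1, \tilde P_2)^2 = \prod_{i=1}^{2} \left( \frac{m_i + 1}{m_i} \cdot \frac{v}{v + m_i s_i} \right) \leq \prod_{i=1}^{2} \frac{2}{1 + S_i}.
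\]
This is \eqref{eq:bound}.

Now let both data sequences be non-degenerate. Then $(1 + S_i)/n_i$ is a positive sequence in $n_i$ with positive lower limit, so it is bounded below by some $\varepsilon > 0$, for $i = 1,2$. The right-hand side of \eqref{eq:bound} is therefore at most $2/(\varepsilon \sqrt{n_1 n_2})$ for all $n_1, n_2 \geq 1$.

Finally, when $\max(n_1,n_2)$ is large, non-degeneracy provides two observed values $x, y$ with $d_k^2(x,y) > 0$. For our choice of $\pi_{\bx}$, both are atoms of $\E[\tilde P_0]$, hence of $\bar P_1$ and $\bar P_2$. Thus $s_1, s_2 > 0$, both variances are positive, and the correlation is defined. \qed

\end{document}
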